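\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{S}}

\begin{document}

\title[Wave breaking and optimal life-span for the $\mu$-CH equation]
{On the sharp wave-breaking criterion and the optimal life-span for the generalized periodic Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper treats the periodic family $m_t+um_x+\lambda u_x(m+\kappa)=0$, $m=\mu(u)-u_{xx}$, whose member $\lambda=2$ is the generalized periodic Camassa-Holm equation. For every $\lambda>1$ and all data in $H^s$, $s>3/2$, the solution is shown to break down in finite time if and only if $m_0+\kappa$ changes sign. This was known for $\lambda=2,3$ and $C^2$ data. Explicit upper and lower bounds for the life-span are obtained, and for $\lambda=2$ all their constants are best possible. The sign criterion fails for each $\lambda\le1$, and every smooth solution is global when $|\lambda|\le1$.
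\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the periodic initial-value problem
\begin{equation}\label{ivp}
\begin{cases}
m_t+um_x+\lambda u_x(m+\kappa)=0,\quad m=\mu(u)-u_{xx}, & t>0,\ x\in\T,\\
u(0,x)=u_0(x), & x\in\T,
\end{cases}
\end{equation}
where $\T=\R/\mathbb{Z}$, $\mu(u)=\int_{\T}u\,dx$ and $\lambda,\kappa\in\R$. For $\lambda=2$ this is the generalized periodic Camassa-Holm ($\mu$-CH) equation of Khesin, Lenells and Misio\l ek \cite{KLM}. For $\lambda=3$ it is the $\mu$-Degasperis-Procesi equation of Lenells, Misio\l ek and T\i\u{g}lay \cite{LMT}. The mean of $u$ is conserved, and we put
\[
\sigma=\mu(u_0)+\kappa,\qquad n=m+\kappa=\sigma-u_{xx}.
\]
Problem \eqref{ivp} then takes the nonlocal form
\begin{equation}\label{sys}
\begin{cases}
u_t+uu_x+P_x=0,\\
-P_{xx}=\lambda\sigma u+\frac{3-\lambda}{2}u_x^2+I(t),
\end{cases}
\end{equation}
where $P$ is periodic and $I(t)$ makes the right-hand side have mean zero. When $\sigma=0$ one recovers the generalized Proudman-Johnson equation, which includes the Hunter-Saxton equation \cite{HS}.

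For the Camassa-Holm equation \cite{CH}, McKean \cite{Mc} discovered that wave breaking is decided by the signs of the initial momentum; see also \cite{JNZ}. Recent work gives such characterizations in Sobolev spaces for the Camassa-Holm equation \cite{CC,LLY} and for the Degasperis-Procesi equation on the line \cite{LYY}.

For the $\mu$-CH equation, Gui, Liu and Zhu \cite{GLZ} found four sufficient conditions for wave breaking in $H^s$, $s>3/2$, and proved global existence when $n_0=m_0+\kappa$ is in $H^1$ and has one sign. Related results are in \cite{FLQ,KLM,LMT}. The case $\sigma=0$ was analyzed for all $\lambda$ by Sarria and Saxton \cite{SS}. The closest result to ours is due to Preston \cite[Theorem 1]{Pr}: if $\lambda\in\{2,3\}$ and $u_0\in C^2$, then the solution is global if and only if $n_0$ does not change sign. That theorem contains no estimate of the breakdown time. Its proof needs a bound on $I(t)$, and for this reason the other values of $\lambda$ are left open in \cite{Pr}.

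\begin{defi}
A strong solution on $[0,T)$ is a function $u\in C([0,T),H^s)\cap C^1([0,T),H^{s-1})$, $s>3/2$, which satisfies \eqref{sys}. The maximal such $T$ is called the life-span. We say that $n_0$ changes sign if neither $n_0\ge0$ nor $n_0\le0$ holds in the sense of distributions.
\end{defi}

Replacing $u$ by $-u(t,-x)$ and $\kappa$ by $-\kappa$ reverses the sign of $\sigma$. \emph{We therefore assume $\sigma\ge0$ throughout.} The continuous function
\[
f_0(x)=u_0'(x)-\sigma x,\qquad x\in\R,
\]
satisfies $f_0'=-n_0$ and $f_0(x+1)=f_0(x)-\sigma$. We measure the negative part of the momentum by
\begin{equation}\label{NK}
\begin{split}
N_0&=\sup_{a\le b}\big(f_0(b)-f_0(a)\big),\\
K_0&=\sup_{a\le c\le b}(b-c)^{\lambda-1}\Big(\min_{[c,b]}f_0-f_0(a)\Big)\qquad(\lambda>1).
\end{split}
\end{equation}
The last bracket can be positive only if $b-c<1$, so $0\le K_0\le N_0$. Each of the conditions $N_0>0$ and $K_0>0$ is equivalent to a change of sign of $n_0$.

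The main result is Theorem \ref{main}. It establishes the sign criterion for all $\lambda>1$ and all $s>3/2$, where $n_0$ need not be a function or have a sign on any interval. It also bounds the life-span from both sides. For the $\mu$-CH equation the bounds read
\begin{equation}\label{muCH}
\frac2\sigma\log\Big(1+\frac{\sigma}{N_0}\Big)\le T\le\min\Big\{\frac{2}{K_0},\ \frac{2}{\sqrt{\sigma K_0}}\Big\}.
\end{equation}
Theorems \ref{small} and \ref{counter} show that $\lambda>1$ is the exact range of the criterion. Theorems \ref{opt} and \ref{opt2} show that none of the three bounds in \eqref{muCH} can be improved by a constant factor. For $\lambda\ne2$ we prove the same for the first two bounds, but for the third we prove only that its exponent is optimal.

The proof compares the slopes along two characteristics, which eliminates $I(t)$. Powers of the Jacobian of the flow are the variables used in \cite{Pr}, and comparison with the Liouville equation is the theme of \cite{BPV}. For the Camassa-Holm equation with $s>5/2$, the time integral of the reciprocal Jacobian is exploited in \cite{LLY}, and \eqref{first} below is an estimate of that type. What removes the restrictions on $\lambda$ and on the regularity is a Volterra equation with nonnegative kernel for the difference of the two slopes.

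Section 2 collects the identities along characteristics and a bound for the slope. Section 3 contains the breakdown criterion and the life-span estimates. Global solutions for $\lambda\le1$ are treated in Section 4, and the optimality of the estimates in Section 5.

\medskip
\noindent{\it Notations.} Functions on $\T$ are regarded as periodic functions on $\R$, and norms are taken over one period. We write $v_\pm=\max\{\pm v,0\}$ and
\[
\beta=\frac{\lambda-1}{2}.
\]

\section{Preliminaries}

We begin with the local theory.

\begin{prop}\label{local}
Let $\lambda,\kappa\in\R$ and $u_0\in H^s(\T)$, $s>3/2$. Then \eqref{sys} has a unique maximal strong solution. If its life-span $T$ is finite, then $\limsup_{t\uparrow T}\|u_x(t)\|_{L^\infty}=\infty$.
\end{prop}

Existence and uniqueness are \cite[Theorem 5.5]{LMT} when $\kappa=0$, and Remark \ref{sym}(a) removes $\kappa$; see also \cite{FLQ,GLZ}. The second assertion is the standard continuation criterion. It follows from the commutator estimate of \cite{KP} and from $\|u_x^2\|_{H^{s-1}}\le C\|u_x\|_{L^\infty}\|u\|_{H^s}$, which give
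$\frac{d}{dt}\|u\|_{H^s}\le C(1+\|u_x\|_{L^\infty})\|u\|_{H^s}$.
In particular, $T$ does not depend on $s$.

\begin{rmk}\label{sym}
System \eqref{sys} has the following symmetries.

(a) The map $u\mapsto u(t,x-ct)+c$, $\kappa\mapsto\kappa-c$ preserves $\sigma$. Hence $T$ depends only on $\lambda$, $\sigma$ and $u_0'$.

(b) For $A>0$, the map $u\mapsto Au(At,x)$ sends $(\sigma,T,K_0)$ to $(A\sigma,T/A,AK_0)$.

(c) For $p>0$, the map $u\mapsto p^2u(pt,x/p)$ multiplies the period by $p$ and sends $(\sigma,T,K_0)$ to $(\sigma,T/p,p^\lambda K_0)$.

The product $T^\lambda\sigma^{\lambda-1}K_0$ is invariant under all three.
\end{rmk}

Let $q$ be the flow, defined by $q_t=u(t,q)$ and $q(0,\xi)=\xi$, and set
\[
w(t,\xi)=u_x(t,q(t,\xi)),\qquad f(t,\xi)=w(t,\xi)-\sigma q(t,\xi).
\]
Since $u\in C^1([0,T)\times\R)$, the flow is of class $C^1$, and
\[
q_\xi(t,\xi)=\exp\int_0^tw(\tau,\xi)\,d\tau>0,\qquad q(t,\xi+1)=q(t,\xi)+1.
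\]
Note that $f(0,\cdot)=f_0$.

\begin{lem}\label{lag}
The derivative $w_t$ exists, is continuous, and satisfies
\begin{equation}\label{ft}
w_t=-\beta w^2+\lambda\sigma q_t+I(t),\qquad f_t=-\beta w^2+2\beta\sigma q_t+I(t).
\end{equation}
If $s\ge2$, then for almost every $\xi$,
\begin{equation}\label{mom}
n(t,q)\,q_\xi^\lambda=n_0,\qquad\text{that is,}\qquad f_\xi=w_\xi-\sigma q_\xi=-n_0\,q_\xi^{1-\lambda}.
\end{equation}
If $\lambda=2$, the integral of $w^2q_\xi$ over a period is constant in time.
\end{lem}

\begin{proof}
By \eqref{sys}, $P_{xx}$ is continuous and $q_t=u_0-\int_0^tP_x(\tau,q)\,d\tau$. Differentiation in $\xi$ gives $wq_\xi=u_0'-\int_0^tP_{xx}(\tau,q)q_\xi\,d\tau$. Thus $w_t+w^2=-P_{xx}(t,q)$, which is \eqref{ft}.

If $s\ge2$, then $w(t,\cdot)\in H^1$, and the time-integrated form of \eqref{ft} may be differentiated in $\xi$. This yields $f_{\xi t}=-2\beta wf_\xi$, and \eqref{mom} follows. For $\lambda=2$ we have $(w^2q_\xi)_t=2(2\sigma q_t+I)q_{t\xi}$, which is the $\xi$-derivative of a periodic function.
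\end{proof}

Next we fix a base point $a\in\R$ and write $w_a=w(t,a)$. For $\xi\ge a$ we define
\begin{equation}\label{defs}
\begin{gathered}
L(t,\xi)=q(t,\xi)-q(t,a),\qquad g(t,\xi)=f(t,\xi)-f(t,a),\\
E(t,\xi)=\big(q_\xi(t,a)\,q_\xi(t,\xi)\big)^\beta\exp\Big(\beta\sigma\int_0^tL(\tau,\xi)\,d\tau\Big),\\
G=Eg,\qquad S=E\,q_\xi^{1-\lambda},\qquad J(t,\xi)=\int_a^\xi g(t,\eta)\,q_\xi(t,\eta)\,d\eta .
\end{gathered}
\end{equation}

\begin{lem}\label{two}
For every $\lambda\in\R$,
\begin{align}
L_t&=w_aL+\tfrac{\sigma}{2}L^2+J,\label{Lt}\\
g_t&=-\beta(2w_a+g+2\sigma L)\,g+2\beta\sigma J,\label{gt}\\
G_t&=2\beta\sigma EJ,\label{Gt}\\
S(t,\xi)&=1-\beta\int_0^tG(\tau,\xi)\,q_\xi(\tau,\xi)^{1-\lambda}\,d\tau.\label{St}
\end{align}
\end{lem}

\begin{proof}
We have $w=w_a+\sigma L+g$ and $L_\xi=q_\xi$. Inserting these in $L_t=\int_a^\xi wq_\xi\,d\eta$ gives \eqref{Lt}. By \eqref{ft},
\[
g_t=-\beta(g+\sigma L)(2w_a+g+\sigma L)+2\beta\sigma L_t,
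\]
and \eqref{Lt} turns this into \eqref{gt}. Since
\[
E_t/E=\beta(w_a+w+\sigma L)=\beta(2w_a+g+2\sigma L),
\]
we obtain \eqref{Gt}. Finally, $S_t=\beta(w_a-w+\sigma L)S=-\beta gS=-\beta Gq_\xi^{1-\lambda}$ and $S(0,\xi)=1$.
\end{proof}

The slope is controlled by
\[
N(t)=\sup_{a\le b}\big(f(t,b)-f(t,a)\big),\qquad N(0)=N_0.
\]
For $\lambda>1$ and $N>0$ let
\begin{equation}\label{Tstar}
T_*(\sigma,N)=\int_N^\infty\frac{dr}{\beta r(\sigma+r)}=\frac1{\beta\sigma}\log\Big(1+\frac\sigma N\Big),
\end{equation}
which means $1/(\beta N)$ if $\sigma=0$.

\begin{lem}\label{slope}
We have $\|u_x(t)\|_{L^\infty}\le\frac\sigma2+N(t)$ on $[0,T)$. Moreover:

(i) If $N_0=0$, then $N\equiv0$ and $T=\infty$, for every $\lambda\in\R$.

(ii) If $\lambda>1$, then for almost every $t\in(0,T)$,
\begin{equation}\label{Nt}
N'\le-\beta\big(2\min_xu_x+N\big)N\le\beta(\sigma+N)N.
\end{equation}
In particular, $T\ge T_*(\sigma,N_0)$ when $N_0>0$.
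\end{lem}

\begin{proof}
For $x\le x'$ we have $u_x(t,x')-u_x(t,x)\le\sigma(x'-x)+N(t)$. Integrate this in $x'$ over $[x,x+1]$, and separately in $x$ over $[x'-1,x']$. Since $u_x$ has mean zero, the first assertion follows.

Because $f(t,\xi+1)=f(t,\xi)-\sigma$, the supremum defining $N(t)$ is attained on the compact set $0\le a\le1$, $a\le b\le a+1$. Hence $N$ is locally Lipschitz. Let $t$ be a point of differentiability, let $(a,b)$ be such a maximizing pair at time $t$, and take $a$ as base point. The function $N-g(\cdot,b)$ is nonnegative and vanishes at $t$, so $N'(t)=g_t(t,b)$. Maximality gives $0\le g(t,\cdot)\le N(t)$ on $[a,b]$. Therefore $0\le J\le LN$ and $L\le1$ at $(t,b)$.

Now \eqref{gt} shows that $|N'|\le C(\sigma+N)N$ for every $\lambda$. Gronwall's inequality and Proposition \ref{local} give (i). If $\beta>0$, then \eqref{gt} gives $N'\le-\beta(2w_a+N)N$, and $\min_xu_x\ge-\frac\sigma2-N$ yields \eqref{Nt}. By comparison, $N$ stays bounded on $[0,t_1]\cap[0,T)$ for each $t_1<T_*(\sigma,N_0)$. Proposition \ref{local} completes the proof.
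\end{proof}

\section{Wave-breaking mechanism}

In this section $\lambda>1$. The following lemma says that a rise of $f_0$ to the left of a particle limits its compression, while the absence of a fall to its right limits its expansion.

\begin{lem}\label{key}
Suppose that $a<b\le a+1$ and that $f_0\ge f_0(a)$ on $[a,b]$. Then for $0\le t<T$,
\begin{equation}\label{first}
\beta\big(f_0(b)-f_0(a)\big)\int_0^tq_\xi(\tau,b)^{1-\lambda}\,d\tau<1,
\end{equation}
and
\begin{align}
q_\xi(t,a)&\le\frac1{b-a}\exp\Big(-\frac\sigma2\int_0^tL(\tau,b)\,d\tau\Big),\label{second}\\
\int_0^tq_\xi(\tau,a)\,d\tau&\le\frac1{b-a}\min\Big\{t,\frac2\sigma\Big\}.\label{third}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{Gt} is a linear differential equation $G_t=B(t)G$ in $C([a,b])$, where
\[
(B(t)v)(\xi)=2\beta\sigma E(t,\xi)\int_a^\xi\frac{q_\xi(t,\eta)}{E(t,\eta)}\,v(\eta)\,d\eta .
\]
The operators $B(t)$ are bounded and continuous in $t$. They preserve nonnegativity, because $\beta\sigma\ge0$. Since $G(0,\cdot)=f_0-f_0(a)\ge0$, every term of the Picard series is nonnegative. Hence
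\[
G(t,\xi)\ge f_0(\xi)-f_0(a)\ge0\qquad\text{on }[0,T)\times[a,b].
\]
As $S>0$, identity \eqref{St} at $\xi=b$ gives \eqref{first}.

We also get $g\ge0$, and thus $J\ge0$. By \eqref{Lt}, the function $\rho(t)=q_\xi(t,a)/L(t,b)$ satisfies
\[
\rho'=\Big(w_a-\frac{L_t}{L}\Big)\rho\le-\frac\sigma2L(t,b)\,\rho=-\frac\sigma2\,q_\xi(t,a),\qquad\rho(0)=\frac1{b-a}.
\]
Since $L(t,b)\le1$, we have $q_\xi(t,a)\le\rho(t)$. This proves \eqref{second} and the bound by $t$ in \eqref{third}. The bound by $2/\sigma$ follows by integrating $\rho'\le-\frac\sigma2q_\xi(t,a)$ and using $\rho>0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\lambda>1$, $\kappa\in\R$ and $u_0\in H^s(\T)$, $s>3/2$. The life-span $T$ of the solution to \eqref{sys} is finite if and only if $m_0+\kappa$ changes sign. In that case
\[
\liminf_{t\uparrow T}\Big(\min_{x\in\T}u_x(t,x)\Big)=-\infty,
\]
and, with $\sigma\ge0$ and $N_0$, $K_0$ as in \eqref{NK},
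\begin{equation}\label{bounds}
\frac{2}{(\lambda-1)\sigma}\log\Big(1+\frac\sigma{N_0}\Big)\le T\le
\min\bigg\{\frac2{(\lambda-1)K_0},\ \frac{2}{\big((\lambda-1)\sigma^{\lambda-1}K_0\big)^{1/\lambda}}\bigg\}.
\end{equation}
For $\sigma=0$ this is to be read as $2/((\lambda-1)N_0)\le T\le2/((\lambda-1)K_0)$.
\end{thm}

\begin{proof}
If $n_0$ does not change sign, then $N_0=0$, and $T=\infty$ by Lemma \ref{slope}(i). Suppose that $n_0$ changes sign, so that $K_0>0$. The lower bound in \eqref{bounds} is Lemma \ref{slope}(ii).

Take any $a\le c<b$ for which $\Delta=\min_{[c,b]}f_0-f_0(a)$ is positive. Let $c'$ be the largest point of $[a,c]$ at which $f_0\le f_0(a)+\Delta$. Let $a'$ be the largest point of $[a,c']$ at which $f_0\le f_0(a)$. By continuity,
\[
f_0(c')-f_0(a')=\Delta,\qquad f_0\ge f_0(a')\ \text{on }[a',c'],\qquad f_0\ge f_0(c')\ \text{on }[c',b].
\]
We have $f_0>f_0(a)$ on $(a',b]$, whereas $f_0(a'+1)\le f_0(a')=f_0(a)$. Hence $b<a'+1$, and Lemma \ref{key} applies to both $[a',c']$ and $[c',b]$.

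Put $y(t)=q_\xi(t,c')$. From \eqref{first} on $[a',c']$ and \eqref{third} on $[c',b]$ we get
\[
\int_0^ty^{1-\lambda}\,d\tau<\frac1{\beta\Delta},\qquad
\int_0^ty\,d\tau\le\frac{\min\{t,2/\sigma\}}{b-c},\qquad 0<t<T.
\]
H\"older's inequality now gives
\[
t^\lambda\le\Big(\int_0^ty\,d\tau\Big)^{\lambda-1}\int_0^ty^{1-\lambda}\,d\tau
\le\frac{\min\{t,2/\sigma\}^{\lambda-1}}{\beta\,(b-c)^{\lambda-1}\Delta}.
\]
Optimizing over $a,c,b$, we conclude that
\[
\beta K_0\,t^\lambda\le\min\{t,2/\sigma\}^{\lambda-1}\qquad\text{for all }0<t<T.
\]
This is the upper bound in \eqref{bounds}. In particular $T<\infty$.

If $u_x$ were bounded below on $[0,T)\times\T$, then \eqref{Nt} would give $N'\le CN$. Then $N$ and $\|u_x\|_{L^\infty}$ would be bounded on $[0,T)$, contrary to Proposition \ref{local}.
\end{proof}

\begin{rmk}
For $\lambda=2$, the conservation of $\mu(u)$ and $\|u_x\|_{L^2}$ keeps $u$ bounded, so the breakdown is wave breaking in the strict sense. The upper bound is local in space. If $\sigma>0$ and $n_0\le-\delta<0$ on some arc of length $d$, then $K_0\ge\delta d^2/4$. Hence $T\le4/(d\sqrt{\sigma\delta})$, whatever the datum is outside that arc.
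\end{rmk}

\section{Existence of global strong solutions}

By Lemma \ref{slope}(i), momentum of one sign gives a global solution with $|u_x|\le\sigma/2$, for every $\lambda$ and every $s>3/2$. We show here that for $\lambda\le1$ the sign condition is not necessary. In view of Proposition \ref{local} and the inequality $\|u_x\|_{L^\infty}\le\|u_{xx}\|_{L^1}\le\sigma+\|n\|_{L^1}$, it is enough to bound $\|n\|_{L^1}$ on bounded time intervals.

The first result extends to all $\sigma$ what is known for $\sigma=0$ \cite{Ok,SS}. The choice of norms is borrowed from that case.

\begin{thm}\label{small}
If $-1\le\lambda\le1$, then the solution to \eqref{sys} is global for every $u_0\in H^s(\T)$, $s>7/2$.
\end{thm}

\begin{proof}
For $0\le\lambda\le1$, identity \eqref{mom} and Jensen's inequality give
\[
\|n(t)\|_{L^1}=\int_0^1|n_0|\,q_\xi^{1-\lambda}\,d\xi\le\|n_0\|_{L^\infty}\Big(\int_0^1q_\xi\,d\xi\Big)^{1-\lambda}=\|n_0\|_{L^\infty}.
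\]

Let $-1\le\lambda<0$. Differentiating $n(t,q)=n_0q_\xi^{-\lambda}$ in $\xi$, we find
\[
Q:=n_x(t,q)\,q_\xi^{1+\lambda}=n_0'-\lambda n_0\,\partial_\xi\log q_\xi .
\]
Since $\partial_t\partial_\xi\log q_\xi=(\sigma-n(t,q))q_\xi$, it follows that
\[
Q_t=|\lambda|\,n(t,q)\big(\sigma-n(t,q)\big)q_\xi^{1+\lambda}\le\frac{\sigma^2}4\,q_\xi^{1+\lambda}.
\]
Put $r=1/(1+\lambda)\in(1,\infty]$. Then $\|q_\xi^{1+\lambda}\|_{L^r}=1$ and $\|Q_+\|_{L^r}=\|(n_x)_+\|_{L^r}$. Consequently
\[
\max_xn-\min_xn\le\|(n_x)_+\|_{L^1}\le\|(n_x)_+\|_{L^r}\le\|n_0'\|_{L^\infty}+\frac{\sigma^2t}4 .
\]
As $n$ has mean $\sigma$, it is bounded on bounded time intervals.
\end{proof}

\begin{thm}\label{counter}
Let $\lambda\le1$, $\sigma\ge0$ and $u_0\in C^\infty(\T)$. Suppose that $\{n_0<0\}$ is a single arc $(a,b)$ and that
\[
\int_a^b|n_0(\xi)|\,(b-\xi)^{\lambda-1}\,d\xi<\infty .
\]
Then the solution is global. In particular, for every $\lambda\le1$ and $\sigma\ge0$ there are smooth global solutions whose momentum changes sign.
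\end{thm}

\begin{proof}
By \eqref{mom}, $w_\xi>0$ on $(a,b)$, so $q_\xi(t,\cdot)$ is nondecreasing there. Hence $(b-\xi)q_\xi(t,\xi)\le q(t,b)-q(t,\xi)\le1$ for $a<\xi<b$. It follows that
\[
\|n(t)\|_{L^1}=\sigma+2\int_a^b|n_0|\,q_\xi^{1-\lambda}\,d\xi\le\sigma+2\int_a^b|n_0|\,(b-\xi)^{\lambda-1}\,d\xi,
\]
and the solution is global. For the last assertion, take a smooth $n_0$ of mean $\sigma$ which is negative exactly on $(a,b)$ and vanishes to infinite order at $b$.
\end{proof}

\begin{rmk}
For each $\lambda<-1$, some smooth solutions with $\sigma=0$ do blow up \cite{SS}, so the range in Theorem \ref{small} cannot be enlarged. We do not classify the data which blow up when $\lambda<-1$.
\end{rmk}

\section{Optimality of the life-span estimates}

Let $\lambda>1$. For $\sigma\ge0$ and $K>0$, denote by $\mathcal T(\sigma,K)$ the supremum of the life-spans over all data in $\bigcup_{s>3/2}H^s(\T)$ with $\mu(u_0)+\kappa=\sigma$ and $K_0\ge K$. Theorem \ref{main} bounds $\mathcal T(\sigma,K)$ by the right-hand side of \eqref{bounds} with $K$ in place of $K_0$.

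\begin{thm}\label{opt}
Let $\lambda>1$ and $\sigma\ge0$.

(i) For every $N>0$, the infimum of the life-spans over smooth data with $\mu(u_0)+\kappa=\sigma$ and $N_0=N$ equals $T_*(\sigma,N)$, the lower bound in \eqref{bounds}.

(ii) $\lim_{K\to\infty}K\,\mathcal T(\sigma,K)=2/(\lambda-1)$.

(iii) $\liminf_{K\to0}K^{1/\lambda}\,\mathcal T(\sigma,K)>0$.
\end{thm}

\begin{proof}
(i) For small $\varepsilon>0$, choose a smooth $f_0$ with $f_0(x+1)=f_0(x)-\sigma$ which decreases by $\sigma+N$ on $[-2\varepsilon,-\varepsilon]$, increases by $N$ on $[-\varepsilon,0]$, and is constant on $[0,1-2\varepsilon]$. Add a constant so that $u_0'=f_0+\sigma x$ has mean zero. Then
\begin{equation}\label{ex}
N_0=N,\qquad K_0\ge(1-2\varepsilon)^{\lambda-1}N .
\end{equation}
Write $T_*=T_*(\sigma,N)$, fix $t_1<T_*$, and let $y(t)=q_\xi(t,0)$. By Lemma \ref{slope}, $u_x$ is bounded on $[0,t_1]$ uniformly in $\varepsilon$. Hence $q(t,1-2\varepsilon)-q(t,0)\to1$ uniformly on $[0,t_1]$ as $\varepsilon\to0$. Estimate \eqref{second} on $[0,1-2\varepsilon]$ then gives
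\[
y^{1-\lambda}\ge(1-o(1))\,e^{\beta\sigma t}\ \text{ on }[0,t_1],\qquad y^{1-\lambda}\ge(1-2\varepsilon)^{\lambda-1}\ \text{ on }[t_1,T).
\]
Inserting this in \eqref{first} on $[-\varepsilon,0]$ and using \eqref{Tstar}, we obtain
\[
(1-o(1))\Big(\int_0^{t_1}e^{\beta\sigma t}\,dt+T-t_1\Big)\le\frac1{\beta N}=\int_0^{T_*}e^{\beta\sigma t}\,dt .
\]
Let $\varepsilon\to0$ and then $t_1\uparrow T_*$. This gives $\limsup_{\varepsilon\to0}T\le T_*$.

(ii) Use the same data with $N=(1-2\varepsilon)^{1-\lambda}K$ and let $\varepsilon\to0$. By \eqref{ex} and \eqref{bounds}, $T_*(\sigma,K)\le\mathcal T(\sigma,K)\le1/(\beta K)$. The ratio of the outer terms tends to $1$ as $K\to\infty$.

(iii) Fix any datum with $K_0>0$, and let $T$ be its life-span. Remark \ref{sym}(c) with $p=1/j$, $j\in\mathbb N$, produces a datum on $\T$ with parameters $(\sigma,jT,j^{-\lambda}K_0)$. Taking $j=\lfloor(K_0/K)^{1/\lambda}\rfloor$, we find
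\begin{equation}\label{scale}
\liminf_{K\to0}K^{1/\lambda}\,\mathcal T(\sigma,K)\ge TK_0^{1/\lambda}>0 .\qedhere
\end{equation}
\end{proof}

For the $\mu$-CH equation, the limit in (iii) can be computed.

\begin{thm}\label{opt2}
If $\lambda=2$ and $\sigma>0$, then $\lim_{K\to0}\sqrt{\sigma K}\;\mathcal T(\sigma,K)=2$.
\end{thm}

Equality in the H\"older inequality of Section 3 requires $q_\xi(t,c')$ to be constant in time. We first construct a solution on a half-line with this property, and then show that a periodic solution follows it closely. In the rest of this section $\lambda=2$ and $\sigma=1$, the number $\theta\in(0,2)$ is fixed, and $C$ denotes constants which depend only on $\theta$. By \eqref{mom}, the function $\varphi=\log q_\xi$ satisfies
\begin{equation}\label{gordon}
\varphi_{t\xi}=e^\varphi-n_0(\xi)\,e^{-\varphi},\qquad\varphi(0,\xi)=0 .
\end{equation}
The link between this equation and the sinh-Gordon equation is well known \cite{DP,DL}.

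\subsection{A solution on the half-line}

\begin{lem}\label{half}
There are a bounded function $\bar n\ge0$ on $[0,\infty)$, vanishing on $[0,1)$, and a solution $\bar\varphi$ to \eqref{gordon} on $[0,\theta]\times[0,\infty)$ with $n_0=\bar n$, such that $\bar w=\bar\varphi_t$ is continuous, Lipschitz in $\xi$, and
\[
\bar\varphi(t,0)=0,\qquad|\bar w|\le C,\qquad\int_0^\infty\bar w(t,\xi)^2\,d\xi\le C\qquad(0\le t\le\theta).
\]
\end{lem}

\begin{proof}
For $0\le\xi\le1$ take $\bar\varphi=-2\log(1-t\xi/2)$, which solves $\bar\varphi_{t\xi}=e^{\bar\varphi}$.

Fix $\theta_1\in(\theta,2)$, and let $X$ be the Banach space of functions in $C^2([0,2])$ which vanish on $[\theta_1,2]$. Choose $\zeta\in X$ with $\zeta(t)=-2\log(1-t/2)$ on $[0,\theta]$. The problem
\[
\psi_z(t,z)=-\int_t^22\sinh\psi(\tau,z)\,d\tau,\qquad\psi(\cdot,0)=\zeta,
\]
is an ordinary differential equation in $X$ with a locally Lipschitz right-hand side. Its solution satisfies $\psi_{tz}=2\sinh\psi$, and therefore
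\[
\partial_z\big(\tfrac12\psi_{tt}^2+\tfrac18\psi_t^4\big)=\partial_t\big(\psi_t^2\cosh\psi\big).
\]
Integration over $[t,2]\times[0,z]$ gives
\[
\int_t^2\big(\tfrac12\psi_{tt}^2+\tfrac18\psi_t^4\big)(\tau,z)\,d\tau+\int_0^z(\psi_t^2\cosh\psi)(t,z')\,dz'
=\int_t^2\big(\tfrac12\zeta''^2+\tfrac18\zeta'^4\big)\,d\tau\le C.
\]
Since $\psi$ vanishes near $t=2$, this bounds $\psi$ and $\psi_t$ uniformly. Then $\psi_{ttz}=2\psi_t\cosh\psi$ is bounded as well, so $\psi$ exists for all $z\ge0$. Moreover $\int_0^\infty\psi_t^2\,dz\le C$ for each $t$.

For $\xi\ge1$ define
\[
\xi=1+\int_0^ze^{\psi(0,z')}\,dz',\qquad\bar\varphi(t,\xi)=\psi(t,z)-\psi(0,z),\qquad\bar n(\xi)=e^{-2\psi(0,z)} .
\]
This change of variable is bi-Lipschitz, and $\bar\varphi_{t\xi}=e^{\bar\varphi}-\bar ne^{-\bar\varphi}$. The two definitions of $\bar\varphi$ agree at $\xi=1$, and the stated bounds follow from those on $\psi$.
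\end{proof}

\subsection{Proof of Theorem \ref{opt2}}

\begin{proof}
By \eqref{bounds}, \eqref{scale} and Remark \ref{sym}, it suffices to find, for each $\theta<2$, a datum of some period $p$ with $\sigma=1$, $K_0\ge1$ and $T>\theta$. Proposition \ref{local} and Lemmas \ref{lag} and \ref{two} hold for any period, by Remark \ref{sym}(c).

\smallskip
{\it Step 1: the datum.} Let $R>2$ be large. We define a periodic Lipschitz function $w_0=u_0'$ by
\[
w_0(x)=(R+1)x\ \text{ on }[-1/R,0],\qquad w_0(x)=\bar w(0,x)\ \text{ on }[0,R],
\]
and complete the period with three piecewise linear pieces. The first joins $\bar w(0,R)$ to $0$ with slope $\pm1$. The third joins $0$ to $-1-1/R$ with slope $-1$. The second is a triangle whose signed area makes the mean of $w_0$ zero. We take it so long and low that its slopes and its $L^2$ norm are at most $1$.

Then $u_0\in H^2$, and by Lemma \ref{half},
\begin{equation}\label{en}
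\int_0^pw_0^2\,dx\le C .
\end{equation}
The momentum $n_0=1-w_0'$ equals $-R$ on $(-1/R,0)$, equals $\bar n$ on $(0,R)$, and is nonnegative on all of $(0,p-1/R)$. Since $f_0(-1/R)=-1$ and $f_0=0$ on $[0,1]$, we have $K_0\ge1$.

\smallskip
{\it Step 2: a particle with small slope.} Fix $t_1<\min\{T,\theta\}$ and let $r=q_\xi^{1/2}$, so that $r_t=wr/2$. By Lemma \ref{lag} and \eqref{en}, $\int_0^pr_t^2\,d\xi\le C$. Together with Lemma \ref{half}, this yields a point $\xi_*\in[R/2,R]$ with
\[
\int_0^{t_1}(r_t^2+\bar w^2)(t,\xi_*)\,dt\le C/R .
\]
For large $R$ it follows that $r(t,\xi_*)\ge1/2$ on $[0,t_1]$. Hence $|w|\le4|r_t|$ there, and
\begin{equation}\label{flux}
\int_0^{t_1}(w-\bar w)^2(t,\xi_*)\,dt\le C/R .
\end{equation}

\smallskip
{\it Step 3: comparison with $\bar\varphi$.} We use a relative entropy in the manner of \cite{Da}. On $[0,t_1]\times[0,\xi_*]$ put $\chi=\varphi-\bar\varphi$ and
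\[
\mathcal H=e^{\bar\varphi}(e^\chi-1-\chi)+\bar n\,e^{-\bar\varphi}(e^{-\chi}-1+\chi).
\]
Both terms are nonnegative. By \eqref{gordon},
$\chi_{t\xi}=e^{\bar\varphi}(e^\chi-1)-\bar ne^{-\bar\varphi}(e^{-\chi}-1)$, and therefore
\[
\mathcal H_t\le|\bar w|\,\mathcal H+\chi_t\chi_{t\xi}.
\]
Thus $Z(t)=\int_0^{\xi_*}\mathcal H\,d\xi$ satisfies $Z\ge0$, $Z(0)=0$ and
\[
Z'+\tfrac12\chi_t(t,0)^2\le CZ+\tfrac12\chi_t(t,\xi_*)^2 .
\]
Multiplying by $e^{-Ct}$, integrating and using \eqref{flux}, we get $\int_0^{t_1}\chi_t(t,0)^2\,dt\le C/R$. Let $y(t)=q_\xi(t,0)$. Since $\bar\varphi(t,0)=0$ and $C$ does not depend on $t_1$,
\begin{equation}\label{y}
|\log y(t)|\le CR^{-1/2},\qquad0\le t<\min\{T,\theta\}.
\end{equation}

\smallskip
{\it Step 4: no breaking up to time $\theta$.} Take the base point $a=-1/R$ in \eqref{defs}, and evaluate $L,g,G,S,J$ at $\xi=0$. By \eqref{mom}, both $f$ and $w$ increase in $\xi$ on $[a,0]$. Hence $q_\xi$ is nondecreasing there, and
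\[
L\le y/R\le C/R,\qquad 0\le J\le Lg .
\]
As $2\beta\sigma=1$, identity \eqref{Gt} gives $G_t\le LG$. Since $G(0)=1$, we obtain $G\le e^{C/R}$. Now \eqref{St} and \eqref{y} show that, for $R$ large,
\[
S(t)\ge1-\frac\theta2\,e^{CR^{-1/2}}\ge\frac{2-\theta}4,\qquad0\le t<\min\{T,\theta\}.
\]
Therefore $g=G/(Sy)\le C$ on this interval.

On the rest of the period, $f$ is nonincreasing by \eqref{mom}. So the total increase of $w=f+q$ over one period is at most $g+p$. Since $w$ vanishes somewhere, $\|u_x(t)\|_{L^\infty}\le C+p$ for $t<\min\{T,\theta\}$. Proposition \ref{local} gives $T>\theta$, as required.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{opt2} uses the higher conservation law of the sinh-Gordon equation and the conservation of $\|u_x\|_{L^2}$, both of which are special to $\lambda=2$. We do not know whether the constant in the last term of \eqref{bounds} is optimal for the other values of $\lambda$.
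\end{rmk}

\end{document}
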